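\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\dt}{\,{\rm d}t}

\title{Strong solutions to the compressible Navier--Stokes system:\\
a polynomial radius of robustness and large data in thin channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

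\begin{document}
\maketitle

\begin{abstract}
We study a viscous barotropic fluid with Navier's slip condition in a three-dimensional domain of thickness $\ep$. Bella, Feireisl, Jin and Novotn\'y proved that a smooth solution is robust under perturbations of the data of size $\exp(-C\ep^{-16/5}T)$. We replace this radius by a power of $\ep$, in a weaker norm which allows large oscillations of the density. For positive bulk viscosity the power is $2$ on uniformly $C^4$ domains and tends to $3/2$ as the boundary becomes smoother. The value $3/2$ is attained for each fixed shape and is optimal for uniform bounds on the density. In thin straight channels we need no reference solution: arbitrarily large data generate strong solutions for all time once the channel is thin enough, and the density is bounded uniformly in time and thickness.
\end{abstract}

{\bf Key words:} Compressible Navier--Stokes system, strong solutions, robustness, thin channel, large data

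\section{Introduction}

A strong solution is called robust if all data close to its own give rise to strong solutions on the same time interval. For incompressible fluids, quantitative robustness is the basis of the a posteriori regularity tests of Chernyshenko et al.\ \cite{CCRT}. In a thin domain much more is true: Raugel and Sell \cite{RS} obtained global strong solutions for large data, see also Miura \cite{Mi} for slip conditions. We address both questions for the \emph{compressible Navier--Stokes system}
\begin{gather}
\partial_t\vr+\Div(\vr u)=0,\label{i1}\\
\partial_t(\vr u)+\Div(\vr u\otimes u)+\nabla p(\vr)=\Div\St(\nabla u),\label{i2}
\end{gather}
for the density $\vr$ and the velocity $u$, where
\begin{equation}\label{i3}
\St(\nabla u)=\mu\Big(\nabla u+\nabla^tu-\frac23\Div u\,\II\Big)+\eta\Div u\,\II,\qquad\mu>0,\ \eta\ge0.
\end{equation}
The fluid occupies $\Omega=\ep\OO$, $0<\ep\le1$, where $\OO$ has a uniformly regular boundary but may be very large. We prescribe initial data $[\vr_0,u_0]$ and the slip conditions
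\begin{equation}\label{i4}
u\cdot n=0,\qquad[\St(\nabla u)n]\times n=0\qquad\text{on }\partial\Omega.
\end{equation}

Bella, Feireisl, Jin and Novotn\'y \cite[Theorem 3.1]{BFJN} proved that a smooth solution on $[0,T]$ is robust under perturbations whose norm in $W^{1,4}\times W^{2,2}$ is at most
\begin{equation}\label{old}
\exp\big[-C(\ep^{-16/5}+|\Omega|^{-1/4}\ep^{-1})T\big]\min\{\ep^5,\ep^{3/2}|\Omega|^{1/2}\}.
\end{equation}
They deduced \cite[Theorem 5.2]{BFJN} that strong solutions exist on $[0,T]$ in the channel $\ep Q\times(0,1)$ if the data are within $\ep^5\exp(-C\ep^{-16/5}T)$ of smooth one-dimensional data. We improve both statements.

\begin{itemize}
\item Theorem \ref{TM} replaces \eqref{old} by $e^{-C(1+T)}\ep^{3/2+\theta}$, and the perturbation of the density has to be small only in $L^2$. For $\eta>0$ we have $\theta=1/2$ on uniformly $C^4$ domains, $\theta\to0$ on smoother ones, and $\theta=0$ for fixed $\OO$. For $\eta=0$ we have $\theta=1$. Proposition \ref{PO} shows that the theorem is false with an exponent below $3/2$.
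\item Theorem \ref{TA} is a compressible analogue of the Raugel--Sell theorem for channels. It holds for $T=\infty$, for every cross-section and every adiabatic exponent $\gamma>1$. The data may be large and need not be close to one-dimensional ones.
\end{itemize}

We know of no earlier improvement of the dependence on $\ep$ in \eqref{old}. The dimension reduction of Bella, Feireisl and Novotn\'y \cite{BFN} concerns weak solutions. Stability of large solutions was studied by He, Huang and Wang \cite{HHW} in $\mathbb R^3$ and by Liu, Wu and Zhong \cite{LWZ} in a fixed bounded domain. Cai and Li \cite{CL} and Xu and Zhong \cite{XZ} constructed global solutions with slip conditions and large density oscillations. Their data are close to an equilibrium in integral norms, with a threshold that depends on the domain.

Several of our tools are known. We use the relative energy of Feireisl, Jin and Novotn\'y \cite{FJN} and Hoff's estimates of the material derivative \cite{Ho}, whose normal trace is treated as in \cite{CL}. The density is estimated along particle paths through the effective viscous flux, following Kazhikhov and Shelukhin \cite{KS}, Lions \cite{Li}, Desjardins \cite{De} and Zlotnik \cite{Zl}. The variational form of the commutator in Lemma \ref{LC} and the corrected acceleration in Section \ref{cont} appear, in two dimensions, in Fan, Jiang, Li and L\"u \cite{FJLL}. The continuation argument follows Sun, Wang and Zhang \cite{SWZ}.

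The new difficulty is the curvature of the wall, which is of order $1/\ep$. It contributes to the effective flux a nonlocal term as large as the pressure itself. For small perturbations we control this term by Lemma \ref{LR}. For large data we control it by a local energy estimate, whose weight moves and stretches with the mean flow (Lemma \ref{LP}).

Section \ref{k} collects elliptic estimates. The robustness theorem is stated in Section \ref{m} and proved in Section \ref{u}. Section \ref{A} is devoted to channels.

\medskip
{\bf Notation:} $\|\cdot\|_q$ is the norm of $L^q(\OO)$, $H^1=W^{1,2}$, $(\nabla v)_{ij}=\partial_jv_i$ and $\nu=\frac43\mu+\eta$. A vector field is \emph{tangent} if its normal trace vanishes. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Except in Section \ref{cont}, constants never depend on $\ep$ or $T$ unless this is stated.

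\section{Preliminaries, Neumann problem, Lam\'e system}\label{k}

\subsection{Scaling and geometry}

We work with $\vr(t,\ep x)$, again denoted by $\vr$, and with $v(t,x)=\ep^{-1}u(t,\ep x)$. With $\dot g=\partial_tg+v\cdot\nabla g$, the system becomes
\begin{equation}\label{sys}
\dot\vr=-\vr\Div v,\qquad\ep^2\vr\dot v=\Div\big(\St(\nabla v)-p(\vr)\II\big)\qquad\text{in }\OO,
\end{equation}
and $v$ satisfies \eqref{i4} on $\partial\OO$.

As in \cite{BFJN}, $\OO$ is \emph{uniformly $C^k$ of type $(\alpha,\beta,K)$} if, after a rigid motion, each boundary point is the centre of a neighbourhood $\{|y|<\alpha,\ |x_3-h(y)|<\beta\}$ in which $\OO$ is given by $x_3<h(y)$, with $\|h\|_{C^k}\le K$. In this section $\OO$ is either a bounded domain of this kind with $k\ge4$, or a periodic cylinder $Q\times(\mathbb R/\ell\mathbb Z)$ with $\ell\ge2$ and $Q$ a bounded $C^4$ domain. Constants depend only on $\mu,\eta,k$ and the type (or on $Q$). We fix a cover of $\OO$ by coordinate patches $B_j$ of fixed size, with enlargements $B_j^*$ of bounded overlap.

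Extend $n$ to a field bounded in $C^3$. In the cylinder we take it horizontal and independent of $x_3$. Put $\bb(a,c)=\big((a\cdot\nabla n)\cdot c\big)n$. For tangent fields $a,c$,
\begin{equation}\label{tan}
a\cdot\nabla c+\bb(a,c)\ \text{is tangent},\qquad\bb(a,c)=\bb(c,a)\ \text{on }\partial\OO.
\end{equation}

\subsection{Korn's inequality and the Neumann problem}

The Sobolev and Gagliardo--Nirenberg inequalities hold on $\OO$ with uniform constants. So does Korn's inequality, also for $\eta=0$ (see \cite{Da} and \cite[Section 2]{BFJN}):
\begin{equation}\label{korn}
\|w\|_{H^1}\lesssim\|\St(\nabla w)\|_2+\|w\|_2.
\end{equation}
Note that $\St(\nabla w):\nabla w\simeq|\St(\nabla w)|^2$.

If $\int_\OO(\nabla\psi\cdot\nabla\zeta+\psi\zeta)=\int_\OO(g\cdot\nabla\zeta+g_0\zeta)$ for all $\zeta\in H^1$, then
\begin{equation}\label{neu}
\|\psi\|_{W^{1,q}}\le C_q(\|g\|_q+\|g_0\|_q),\qquad2\le q<\infty.
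\end{equation}
The constant is uniform. Indeed, the energy estimate with weight $e^{-|x-x_0|}$ shows that distant patches interact with exponential decay, so the local $L^q$ estimates can be summed. When $g_0=0$ we write $\psi=\NN g$. In particular, $\|\NN g\|_\infty\lesssim\|g\|_4$.

\subsection{Lam\'e system}

Let $w\in W^{2,2}$ satisfy \eqref{i4}, let $\pi\in W^{1,4}$, and put
\begin{equation}\label{lame}
f=\Div\big(\St(\nabla w)-\pi\II\big),\qquad F=\nu\Div w-\pi.
\end{equation}
We use the standard estimates for this elliptic problem, see \cite{ADN} and \cite[Section 2.5]{BFJN}:
\begin{align}
\|w\|_{W^{1,q}(B_j)}&\lesssim\|w\|_{H^1(B_j^*)}+\|\pi\|_{L^q(B_j^*)}+\|f\|_{L^2(B_j^*)},\label{L1}\\
\|w\|_{W^{m+2,q}}&\lesssim\|\Div\St(\nabla w)\|_{W^{m,q}}+\|w\|_q,\label{L2}
\end{align}
for $2\le q\le6$ and $0\le m\le k-3$. By summation, \eqref{L1} also holds with $\OO$ in place of $B_j$ and $B_j^*$. For non-zero tangential stress, \eqref{L2} with $m=0$ holds after adding its norm in $W^{1-1/q,q}(\partial\OO)$ on the right.

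\begin{Lemma}\label{LF}
We have $\|F-\NN f\|_{L^\infty(B_j)}\lesssim\|w\|_{H^1(B_j^*)}+\|\pi\|_{L^6(B_j^*)}+\|f\|_2$.
\end{Lemma}

\begin{proof}
Equation \eqref{lame} reads $\nabla F=f+\mu\curl\curl w$. On $\partial\OO$, conditions \eqref{i4} give $n\times\curl w=-2w\cdot\nabla n=n\times\mathbf h$, where $\mathbf h=2n\times(w\cdot\nabla n)$. The integral $\int_\OO\curl a\cdot\nabla\zeta$ depends only on the trace of $n\times a$. Hence
\[
\int_\OO\nabla(F-\NN f)\cdot\nabla\zeta=\int_\OO\big(\mu\curl\mathbf h\cdot\nabla\zeta+\zeta\,\NN f\big)\qquad\text{for all }\zeta\in H^1.
\]
Apply the local $L^\infty$ estimate for the Neumann problem on a patch between $B_j$ and $B_j^*$. There $\curl\mathbf h$ is bounded in $L^6$ by \eqref{L1}, while $\|\NN f\|_2\lesssim\|f\|_2$ and $|F|\lesssim|\nabla w|+|\pi|$.
\end{proof}

In the application $\|w\|_2$ is much larger than $\|\St(\nabla w)\|_2$, and we need a refinement. Set
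\begin{equation}\label{theta}
\theta=\frac3{2(k-1)}\quad\text{if }\eta>0,\qquad\theta=1\quad\text{if }\eta=0.
\end{equation}

\begin{Lemma}\label{LR}
We have
\[
\|F-\NN f\|_\infty\lesssim\|\pi\|_2+\|\pi\|_6+\|f\|_2+\|\St(\nabla w)\|_2^{1-\theta}\|w\|_2^\theta.
\]
If $\eta>0$ and the constant may depend on $\OO$, this holds with $\theta=0$.
\end{Lemma}

\begin{proof}
Let $\mathcal A=-\Div\St(\nabla\,\cdot)$ with the conditions \eqref{i4}. It is a non-negative self-adjoint operator in $L^2$. With $\GG=(1+\mathcal A)^{-1}$ and $w_1=w-\GG w$, write
\[
w=w_1+\sum_{i=1}^{k-1}\GG^iw_1+\GG^kw.
\]
The field $w_1$ solves \eqref{lame} with $f+w_1$ in place of $f$. Testing by $w_1$ gives $\|w_1\|_{H^1}\lesssim\|\pi\|_2+\|f\|_2$. Lemma \ref{LF} and the bound $\|\NN w_1\|_\infty\lesssim\|w_1\|_{H^1}$ then yield
\[
\|\nu\Div w_1-\pi-\NN f\|_\infty\lesssim\|\pi\|_2+\|\pi\|_6+\|f\|_2.
\]
By \eqref{L2}, $\|\nabla\GG^iw_1\|_\infty\lesssim\|\GG^iw_1\|_{W^{2,6}}\lesssim\|w_1\|_{H^1}$ for $1\le i<k$, and $\|\GG^kw\|_{W^{k-1,6}}\lesssim\|w\|_2$. This proves the lemma for $\theta=1$.

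If $\eta>0$, then $\|\Div\GG^kw\|_2\lesssim\|\mathcal A^{1/2}\GG^kw\|_2\le\|\mathcal A^{1/2}w\|_2\lesssim\|\St(\nabla w)\|_2$. We conclude by the Gagliardo--Nirenberg inequality $\|g\|_\infty\lesssim\|g\|_2^{1-\theta}\|g\|_{W^{k-2,6}}^\theta$.

Finally, for fixed $\OO$ and $\eta>0$, the operator $\mathcal A$ has compact resolvent and its kernel consists of solenoidal fields. Subtracting from $w$ its projection onto the kernel gives $\|\Div\GG^kw\|_\infty\le C(\OO)\|\St(\nabla w)\|_2$.
\end{proof}

\section{Main results}\label{m}

Throughout the paper,
\begin{equation}\label{press}
p\in C^1[0,\infty)\cap C^2(0,\infty),\qquad p(0)=0,\qquad p'(\vr)>0\ \text{ for }\vr>0.
\end{equation}
Data are \emph{admissible} if $\vr_0\in W^{1,4}$, $\inf\vr_0>0$, and $u_0\in W^{2,2}$ satisfies \eqref{i4}. We recall the local theory from \cite[Proposition 3.1]{BFJN}, which adapts Cho, Choe and Kim \cite{CCK} to the slip conditions. It applies in the same way to the periodic cylinder.

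\begin{Proposition}\label{PL}
For admissible data, problem \eqref{i1}--\eqref{i4} has a unique strong solution on a maximal interval $[0,T_{\max})$. For $T<T_{\max}$,
\begin{gather*}
\vr\in C([0,T];W^{1,4}),\qquad u\in C([0,T];W^{2,2})\cap L^2(0,T;W^{2,4}),\\
\partial_tu\in L^2(0,T;W^{1,2}),\qquad\sqrt\vr\,\partial_tu\in L^\infty(0,T;L^2).
\end{gather*}
If $T_{\max}<\infty$, then $\|\vr\|_{W^{1,4}}+\|u\|_{W^{1,2}}$ is unbounded as $t\to T_{\max}$.
\end{Proposition}

In this class $\nabla u\in L^2(0,T;L^\infty)$. Hence the flow is bi-Lipschitz and $\vr$ stays positive. We measure the distance to a reference solution $[\vr_*,u_*]$ by
\[
\mathcal D(t)=\|\vr-\vr_*\|_{L^2(\Omega)}+\|u-u_*\|_{L^2(\Omega)}+\ep\|\nabla(u-u_*)\|_{L^2(\Omega)}.
\]

\begin{Theorem}\label{TM}
Let $\OO$ be a bounded, uniformly $C^k$ domain, $k\ge4$. Let $\Omega=\ep\OO$, $0<\ep\le1$, and let $\theta$ be given by \eqref{theta}. Suppose that $[\vr_*,u_*]$ is a strong solution on $[0,T]$ with
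\[
\vr_*+\vr_*^{-1}+|\nabla\vr_*|+|u_*|+|\nabla u_*|+|\nabla^2u_*|+|\partial_tu_*|\le\mathcal U.
\]
For every $M\ge1$ there is a constant $C_*$, depending only on $M,\mathcal U,p,\mu,\eta,k$ and the type of $\OO$, with the following property. If admissible data satisfy
\begin{equation}\label{new}
M^{-1}\le\frac{\vr_0}{\vr_*(0,\cdot)}\le M,\qquad\mathcal D(0)\le e^{-C_*(1+T)}\,\ep^{3/2+\theta},
\end{equation}
then the strong solution $[\vr,u]$ exists on $[0,T]$, and
\begin{equation}\label{concl}
\frac1{3M}\le\frac\vr{\vr_*}\le3M,\qquad\mathcal D(t)\le C_*e^{C_*t}\mathcal D(0).
\end{equation}
If $\eta>0$ and $C_*$ may depend on $\OO$, the same holds with $\theta=0$.
\end{Theorem}

\begin{Remark}\rm
Suppose $k=4$ and $|\Omega|\le V_0$, as in \cite{BFJN}. We have $\|g\|_{L^\infty(\Omega)}\lesssim\ep^{-3/4}\|g\|_{W^{1,4}(\Omega)}$ and $\|g\|_{L^2(\Omega)}\le V_0^{1/4}\|g\|_{L^4(\Omega)}$. Hence, in the norm of $W^{1,4}\times W^{2,2}$, the radius \eqref{old} is replaced by $e^{-C(1+T)}\ep^2$ if $\eta>0$ and by $e^{-C(1+T)}\ep^{5/2}$ if $\eta=0$. Theorem \ref{TM} itself involves neither the volume nor the diameter of $\Omega$.
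\end{Remark}

The exponent $3/2$ cannot be lowered, even near a fluid at rest. Let $J$ be the matrix with $Jx=(-x_2,x_1,0)$.

\begin{Proposition}\label{PO}
Let $\eta>0$, let $\OO$ be the unit ball, and let $[\vr_*,u_*]=[1,0]$. For all $R\ge1$ and $T>0$ there is $A>0$ such that, for all small $\ep$, the data $\vr_0=1$, $u_0=A\ep^{-1}Jx$ have no strong solution on $[0,T]$ with $\vr\le R$. These data satisfy $\mathcal D(0)\simeq A\ep^{3/2}$.
\end{Proposition}

\begin{Remark}\rm
This optimality refers to the distance $\mathcal D$ and to the uniform bound on the density in \eqref{concl}. No blow-up is asserted. We do not know whether $\theta=0$ is possible for $\eta=0$, or with a constant that depends only on the $C^4$ type.
\end{Remark}

\section{Uniform estimates, proof of Theorem \ref{TM}}\label{u}

\subsection{Two identities}

Let $[\vr,v]$ be a strong solution of \eqref{sys}. Let $w$ have the regularity of $v$ and satisfy \eqref{i4}, and let $\pi,\partial_t\pi$ have the regularity of $\vr,\partial_t\vr$. Put
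\[
\TT=\St(\nabla w)-\pi\II,\qquad f=\Div\TT,\qquad\mathcal E=\tfrac12\St(\nabla w):\nabla w-\pi\Div w.
\]
Then $\dot{\mathcal E}=\TT:(\nabla\dot w-\nabla w\nabla v)-\dot\pi\Div w$. If $B\in H^1$ is such that $\dot w-B$ is tangent, the transport theorem and an integration by parts give
\begin{equation}\label{id}
\ddt\int_\OO\mathcal E+\int_\OO f\cdot(\dot w-B)=\int_\OO\Big[\TT:(\nabla B-\nabla w\nabla v)-\dot\pi\Div w+\mathcal E\Div v\Big].
\end{equation}

\begin{Lemma}\label{LC}
Let $\psi=\ep^2\NN(\vr w)$. If $|\nabla v|\le g+g_\infty$ with a constant $g_\infty\ge0$, then
\[
\|\dot\psi-\ep^2\NN(\vr\dot w)\|_\infty\lesssim\ep^2\big(\|g\|_6\|\vr w\|_{12}+g_\infty\|\vr w\|_4\big).
\]
\end{Lemma}

\begin{proof}
Since $\vr w\in W^{1,4}$ is tangent, $\psi\in W^{2,4}$. Moreover $\partial_t\psi\in L^2(0,T;W^{1,4})$. Differentiate in time the identity defining $\psi$, using a test function with $\dot\zeta=0$. The material derivative of $\nabla\zeta$ is $-\nabla^tv\,\nabla\zeta$. For $\chi=\dot\psi-\ep^2\NN(\vr\dot w)$ we obtain
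\[
\int_\OO(\nabla\chi\cdot\nabla\zeta+\chi\zeta)=\int_\OO\Big[(\nabla v+\nabla^tv-\Div v\,\II)\nabla\psi-\ep^2\vr\,w\cdot\nabla v\Big]\cdot\nabla\zeta-\int_\OO\psi\zeta\Div v.
\]
Now use \eqref{neu} for $\chi$ with $q=4$, and for $\psi$ with $q=4$ and $q=12$.
\end{proof}

\subsection{Energy estimates}

Let $[r,V]$ be the rescaled reference solution and $\mathbf a=\partial_tV+V\cdot\nabla V$. Then
\[
|\nabla r|+|\nabla^2V|\lesssim\ep,\qquad|\nabla V|\lesssim1,\qquad|\mathbf a|\lesssim\ep^{-1}.
\]
Put $\sigma=\vr-r$, $w=v-V$ and $\pi=p(\vr)-p(r)$. Subtracting the momentum equations gives
\begin{equation}\label{diff}
f=\Div\TT=\ep^2(\vr\dot w+g),\qquad g=\vr\,w\cdot\nabla V+\sigma\mathbf a.
\end{equation}
Define
\[
X=\|\sigma\|_2+\ep\|w\|_{H^1}\simeq\ep^{-3/2}\mathcal D,\qquad d=X+\|\St(\nabla w)\|_2.
\]
We work on an interval $[0,T']\subset[0,T]\cap[0,T_{\max})$ on which
\begin{equation}\label{boot}
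|\log(\vr/r)|\le\log M+2,\qquad X\le\delta_0,
\end{equation}
with $\delta_0\le1$ fixed below. There $|\pi|\simeq|\sigma|\lesssim1$, so that
\begin{equation}\label{sig}
\|\sigma\|_4^2\lesssim X,\qquad\|\sigma\|_4+\|\sigma\|_6\lesssim X^{1/3}.
\end{equation}

Let $H(\vr)=\vr\int_1^\vr p(s)s^{-2}\,{\rm d}s$ and
\[
E=\int_\OO\Big[\frac{\ep^2}2\vr|w|^2+H(\vr)-H'(r)\sigma-H(r)\Big]\simeq\ep^2\|w\|_2^2+\|\sigma\|_2^2.
\]
Testing \eqref{diff} by $w$ and using the continuity equations gives the relative energy identity (\cite{FJN}, \cite[Section 4.1]{BFJN})
\begin{equation}\label{rel}
\ddt E+\int_\OO\St(\nabla w):\nabla w=-\int_\OO\Big[\ep^2g\cdot w+\sigma w\cdot\nabla H'(r)+(\pi-p'(r)\sigma)\Div V\Big]\lesssim E.
\end{equation}
By \eqref{korn}, $X^2\simeq E+\ep^2\|\St(\nabla w)\|_2^2$ and $d^2\simeq E+\|\St(\nabla w)\|_2^2$.

\subsection{Higher order estimates}

By \eqref{tan}, we may take $B=w\cdot\nabla V-\bb(w,w)$ in \eqref{id}, which we multiply by $\ep^2$. We have $\ep^2\|g\|_2+\ep^2\|B\|_2\lesssim X$ and $\ep^2\dot w=(f-\ep^2g)/\vr$. Therefore
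\[
\ep^2\int_\OO f\cdot(\dot w-B)\ge c\|f\|_2^2-CX^2.
\]
Next,
\[
\dot\pi=-\vr p'(\vr)\Div w-\big(\vr p'(\vr)-rp'(r)\big)\Div V-w\cdot\nabla p(r),
\]
whence $\ep^2\int_\OO|\dot\pi\Div w|\lesssim X^2$. The two remaining terms on the right of \eqref{id} contribute at most
\[
C\ep^2\big(\|\St(\nabla w)\|_2+\|\pi\|_2\big)\big(\|w\|_{H^1}+\|w\|_{W^{1,4}}^2\big)\lesssim d^2+\ep^2d\,\|f\|_2^2.
\]
Here we used $\ep^2\|w\|_{W^{1,4}}^2\lesssim X+\ep^2\|f\|_2^2$, which follows from \eqref{L1} and \eqref{sig}. Since $\ep^2d\lesssim X\le\delta_0$, we can fix $\delta_0$ so that
\[
\ep^2\ddt\int_\OO\mathcal E+c\|f\|_2^2\lesssim d^2.
\]
Add a large multiple $C_1$ of \eqref{rel}. As $C_1E+\ep^2\int_\OO\mathcal E\simeq X^2$, Gronwall's lemma gives
\begin{equation}\label{gron}
X(t)^2+\int_0^t\big(d^2+\|f\|_2^2\big)\le Ce^{Ct}X(0)^2.
\end{equation}
The growth rate is independent of $\ep$.

\subsection{Pointwise estimates of the density}

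By \eqref{new} and \eqref{gron},
\begin{equation}\label{kap}
\sup_{[0,T']}X+\|d\|_{L^2(0,T')}+\|f\|_{L^2(0,T';L^2)}\le\kappa\ep^\theta,\qquad\kappa=Ce^{CT-C_*(1+T)}.
\end{equation}
We may assume $\kappa\le1$. The continuity equations show that
\[
(\partial_t+v\cdot\nabla)\,\nu\log(\vr/r)+\pi=-F-\nu\,w\cdot\nabla\log r,\qquad F=\nu\Div w-\pi.
\]
Put $\Gamma=d+\|f\|_2+X^{1/3}$. By \eqref{L1} and \eqref{sig}, $\ep\|w\|_{W^{1,6}}\lesssim\Gamma$. In particular $|w\cdot\nabla\log r|\lesssim\Gamma$. Lemma \ref{LR} gives
\[
\|F-\NN f\|_\infty\lesssim\Gamma+\ep^{-\theta}d.
\]
Furthermore, $\NN f=\ep^2\NN(\vr\dot w)+\ep^2\NN g$, and $\ep^2\|\NN g\|_\infty\lesssim\ep^2\|w\|_4+\ep\|\sigma\|_4\lesssim\Gamma$. Lemma \ref{LC}, applied with $|\nabla v|\le|\nabla w|+C$, gives
\[
\|\dot\psi-\ep^2\NN(\vr\dot w)\|_\infty\lesssim\Gamma^2+\Gamma.
\]
Also $\|\psi\|_\infty\lesssim X$. Thus, along each particle path,
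\[
\Big|\ddt\big(\nu\log(\vr/r)+\psi\big)+\pi\Big|\lesssim\Gamma+\Gamma^2+\ep^{-\theta}d.
\]
By \eqref{kap}, the integral of the right-hand side over $[0,T']$ is at most $C(1+T)\kappa^{1/3}$.

The function $\pi$ has the sign of $\log(\vr/r)$. Integrating from the last time at which $\vr=r$ on the path, or from $0$ if there is none, we obtain
\begin{equation}\label{dens}
\|\log(\vr/r)(t)\|_\infty\le\log M+C(1+T)\kappa^{1/3}.
\end{equation}

\subsection{Continuation of strong solutions}\label{cont}

In this subsection $\ep$ is fixed and the constants may depend on it and on the solution.

\begin{Lemma}\label{LB}
Let $\OO$ be as in Section \ref{k}. If $T_{\max}<\infty$, then
\[
\sup_{t<T_{\max}}\big(\|\vr\|_\infty+\|v\|_{H^1}\big)+\int_0^{T_{\max}}\|\sqrt\vr\,\dot v\|_2^2\dt=\infty.
\]
\end{Lemma}

\begin{proof}
Suppose that this quantity is finite. To simplify the notation let $\ep=1$. Put $\TT=\St(\nabla v)-p\II$. The field $\varphi=\dot v+\bb(v,v)$ is tangent, and $\|\sqrt\vr\varphi\|_2$ is square integrable in time. By \eqref{L1}, $\|v\|_{W^{1,6}}\lesssim1+\|\sqrt\vr\varphi\|_2$.

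For tangent $\zeta$ we have $\int\vr\dot v\cdot\zeta=-\int\TT:\nabla\zeta$. Take $\zeta\in W^{2,2}$ and differentiate in time. Then use the same identity with the tangent field $v\cdot\nabla\zeta+\bb(v,\zeta)$ in place of $\zeta$. This gives
\begin{multline*}
\ddt\int\vr\dot v\cdot\zeta-\int\vr\dot v\cdot(v\cdot\nabla\zeta)\\
=\int\Big[\vr\dot v\cdot\bb(v,\zeta)-(\dot\TT+\TT\Div v):\nabla\zeta+\TT:\big(\nabla\zeta\nabla v+\nabla\bb(v,\zeta)\big)\Big].
\end{multline*}
By density, this extends to all tangent $\zeta\in H^1$. Here
\[
\dot\TT=\St(\nabla\varphi)+O(1+|v|^2+|\nabla v|^2),
\]
and the material derivative of $\bb(v,v)$ is $O(|v||\varphi|+|v|^3)$. On compact subintervals of $[0,T_{\max})$ we have $\varphi\in L^2(H^1)$, and $\partial_t(\vr\varphi)$ is square integrable with values in the dual of the tangent $H^1$ fields. So we may take $\zeta=\varphi$, and we get
\[
\ddt\|\sqrt\vr\varphi\|_2^2+c\|\St(\nabla\varphi)\|_2^2\lesssim(1+\|v\|_{W^{1,4}}^2)\|\varphi\|_{H^1}+(1+\|v\|_\infty)(1+\|\sqrt\vr\varphi\|_2^2).
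\]

The density is bounded and has fixed positive mass. Non-zero solutions of $\St(\nabla\varphi)=0$ are polynomials, so they vanish only on null sets. Hence \eqref{korn} and compactness give $\|\varphi\|_{H^1}\lesssim\|\St(\nabla\varphi)\|_2+\|\sqrt\vr\varphi\|_2$. The right-hand side above is therefore at most
\[
\tfrac c2\|\St(\nabla\varphi)\|_2^2+C(1+\|\sqrt\vr\varphi\|_2^2)^2.
\]
By Gronwall's lemma, $f=\vr\dot v$ belongs to $L^2(0,T_{\max};L^4)$.

Let $\chi$ solve $\nu\Delta\chi=p-|\OO|^{-1}\int_\OO p$ with $\partial_n\chi=0$. The field $v-\nabla\chi$ is tangent and satisfies $\Div\St(\nabla(v-\nabla\chi))=f$. By \eqref{tan}, its tangential stress is $2\mu\nabla\chi\cdot\nabla n$. Since $p$ is bounded, we get $\|v-\nabla\chi\|_{W^{2,4}}\lesssim1+\|f\|_4$.

The Neumann function satisfies $|\nabla_x^2G(x,y)|\lesssim|x-y|^{-3}$, and its integral in $y$ is constant. Hence
\[
|\nabla^2\chi(x)|\lesssim\int_\OO\frac{|p(y)-p(x)|}{|x-y|^3}\,{\rm d}y\lesssim\log(e+\|\nabla\vr\|_4),
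\]
because $|p(y)-p(x)|\lesssim\min\{1,\|\nabla\vr\|_4|x-y|^{1/4}\}$. The continuity equation and \eqref{L2} now give
\[
\ddt\|\nabla\vr\|_4\lesssim\|\nabla v\|_\infty\|\nabla\vr\|_4+\|\nabla^2v\|_4\lesssim(1+\|f\|_4)(e+\|\nabla\vr\|_4)\log(e+\|\nabla\vr\|_4).
\]
So $\|\vr\|_{W^{1,4}}$ is bounded, contrary to Proposition \ref{PL}.
\end{proof}

\subsection{Proof of Theorem \ref{TM}}

Choose $C_*$ so large that, for every $T>0$, we have $\kappa\le\delta_0/2$ and the last term in \eqref{dens} is at most $1$. Then \eqref{kap} and \eqref{dens} improve \eqref{boot} strictly. By continuity, \eqref{boot} holds on all of $[0,T]\cap[0,T_{\max})$. By \eqref{diff} and \eqref{gron}, $\dot v=\dot w+\mathbf a+w\cdot\nabla V$ is square integrable there. Lemma \ref{LB} gives $T_{\max}>T$. Finally, \eqref{concl} follows from \eqref{dens} and \eqref{gron}. \qed

\subsection{Proof of Proposition \ref{PO}}

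Suppose that a strong solution with $\vr\le R$ exists on $[0,T]$. Constants may depend on $R$ but not on $A$. After rescaling, $v(0)=A\ep^{-1}Jx$. Write $\St=\St(\nabla v)$. The energy balance gives
\[
\ep^2\int_\OO\vr|v|^2+\int_0^T\|\St\|_2^2\lesssim A^2.
\]
By Korn's inequality for tangent fields on the ball, $v=\omega(t)\times x+z$ with $\|z\|_{H^1}\lesssim\|\St\|_2$. Since $\int\vr v\cdot Jx$ is conserved, $|\omega|\ge cA/\ep-C\|\St\|_2$.

Test the momentum equation by $\zeta=(1-|x|^2)x$. We have $\int_\OO\vr=|\OO|$ and $\vr\le R$. Hence a fixed fraction of the mass stays away from the boundary and from the axis of rotation, and
\[
\int_\OO\vr v\otimes v:\nabla\zeta=\int_\OO\vr\big[(1-|x|^2)|v|^2-2(x\cdot z)^2\big]\ge c|\omega|^2-C\|\St\|_2^2.
\]
Consequently,
\[
\ep^2\ddt\int_\OO\vr v\cdot\zeta\ge cA^2-C(\ep^2\|\St\|_2^2+\|\St\|_2+1).
\]
Integration gives $A^2T\lesssim\ep A+\ep^2A^2+AT^{1/2}+T$. This is false if $A$ is large and $\ep$ is small. \qed

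\section{Applications to problems on thin domains}\label{A}

We now consider the channel $\Omega_\ep=\ep Q\times(0,1)$, where $Q\subset\mathbb R^2$ is a bounded $C^4$ domain. Conditions \eqref{i4} are imposed on the lateral wall and on both ends. We call $Q$ \emph{round} if it is a disc or a concentric annulus, and we then place its centre at the origin. The mean value over the whole domain is denoted by $\langle\cdot\rangle$.

\begin{Theorem}\label{TA}
Let $\mu>0$ and $\eta\ge0$. Let $p$ satisfy \eqref{press} and
\[
\lim_{\vr\to\infty}\vr^{-\gamma}p(\vr)=p_\infty\in(0,\infty)\qquad\text{for some }\gamma>1.
\]
For every $M\ge1$ there are $\delta>0$ and $R<\infty$, depending only on $M,Q,p,\mu,\eta$, with the following property. Let $0<\ep\le\delta$, and let admissible data on $\Omega_\ep$ satisfy
\[
\vr_0\le M,\qquad\langle\vr_0|u_0|^2\rangle\le M,
\]
together with one of the conditions
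\begin{itemize}
\item[(i)] $Q$ is not round and $\langle|\nabla u_0|^2\rangle\le M\ep^{-2}$;
\item[(ii)] $Q$ is round, $\langle\vr_0\rangle\ge M^{-1}$ and $\langle|\nabla u_0|^2\rangle\le\delta\ep^{-1}$.
\end{itemize}
Then the strong solution exists for all $t\ge0$, and $\vr\le R$ in $[0,\infty)\times\Omega_\ep$.
\end{Theorem}

\begin{Remark}\rm
For any $Q$ and small $\ep$, the theorem covers all data with bounded density, bounded $\langle|u_0|^2+|\nabla u_0|^2\rangle$, and mean density bounded below. It therefore contains \cite[Theorem 5.2]{BFJN}. The radius $\ep^5\exp(-C\ep^{-16/5}T)$ of that theorem becomes $M\ep$ with $M$ arbitrary, and $T$ becomes infinite. No derivative of $\vr_0$ enters the thresholds. Case (i) also covers admissible data given by fixed smooth profiles of $(x_1/\ep,x_2/\ep,x_3)$.
\end{Remark}

\begin{Remark}\rm
Condition (ii) is more restrictive than (i) because a round wall does not damp rotation about the axis. We do not treat swirl of order one in a round channel.
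\end{Remark}

We extend $\vr$ and the horizontal velocity evenly across the ends, extend $u_3$ oddly, and rescale. This gives admissible data for \eqref{sys} on
\[
\OO=Q\times\big(\mathbb R/(2/\ep)\mathbb Z\big).
\]
By uniqueness the solution keeps these parities, so it restricts to a solution in the channel. We write $\St=\St(\nabla v)$, $p=p(\vr)$, $f=\ep^2\vr\dot v$, and $v_h=(v_1,v_2,0)$.

Two kinds of constants occur. The constants $L,L_0,L_1,\dots$ depend only on $M,Q,p,\mu,\eta$. The constants $c$, $C$ and those in $\lesssim$ may also depend on $R$. We shall choose $R$ in terms of the former, and then choose $\delta$. The balance of mass and energy gives
\begin{equation}\label{en}
\int_\OO\big(\ep^2\vr|v|^2+\vr+p\big)+\int_0^t\|\St\|_2^2\le L/\ep.
\end{equation}

\subsection{Decomposition of the velocity}

A bar denotes the mean over $Q$, and a prime on a function of $x_3$ denotes $\partial_3$. Let $\Pi$ be the $L^2$-orthogonal projection onto the fields $U(x_3)e_3+W(x_3)Jx$. If $Q$ is not round, the second term is omitted and we set $W=0$. Write
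\[
v=\Pi v+z=Ue_3+WJx+z,\qquad\Sigma=\nu U'-\bar p,\qquad\tilde p=p-\bar p.
\]
Thus $\Sigma$ is the mean axial stress.

The fields $\Pi v$ and $z$ satisfy \eqref{i4}. The functions $\Div z$ and $\partial_3z_3$ have zero mean over $Q$. In the round case so do $Jx\cdot\partial_3z$ and $Jx\cdot\nabla z_3$. Hence $\int\St(\nabla\zeta):\nabla z=0$ for every $\zeta$ in the range of $\Pi$. Testing the momentum equation by such $\zeta$, we find
\begin{equation}\label{split}
\Pi f=\Sigma'e_3+\mu W''Jx,\qquad\Div\big(\St(\nabla z)-\tilde p\,\II\big)=f-\Pi f.
\end{equation}
We also have
\[
\Div v=\nu^{-1}\Sigma+D,\qquad D=\nu^{-1}\bar p+\Div z.
\]
For a weight $\phi=e^{-\lambda|x_3-\xi|}$ we put $\|g\|_\phi^2=\int_{Q\times\mathbb R}|g|^2\phi$, where $g$ is extended periodically.

\begin{Lemma}\label{LW}
We have
\begin{equation}\label{kz}
\|z\|_{H^1}+\|U'\|_2+\|W'\|_2\le L_0\|\St\|_2,\qquad\|z\|_{H^1}\le L_0(\|p\|_2+\|f\|_2).
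\end{equation}
Moreover, there is $\lambda_0=\lambda_0(Q,\mu,\eta)>0$ such that, for $0<\lambda\le\lambda_0$ and all $\xi$,
\begin{gather}
\|z\|_\phi+\|\nabla z\|_\phi+\|D\|_\phi\le L_0(\|p\|_\phi+\|f\|_\phi),\label{w1}\\
\int_{Q\times\mathbb R}pD\phi\ge L_0^{-1}\|p\|_\phi^2-L_0\|f\|_\phi^2.\label{w2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\St(\nabla\zeta)=0$ on a piece of the cylinder, with $\zeta$ tangent to the wall. Then $\zeta$ is a conformal Killing field,
\[
\zeta=a+\mathbb Ax+sx+2(b\cdot x)x-|x|^2b,\qquad\mathbb A\text{ skew}.
\]
Its horizontal part is a polynomial in $x_3$ whose coefficients are tangent to $\partial Q$. A tangent field on $Q$ has divergence of mean zero, and it vanishes if it is constant. The coefficients of $x_3^2$, $x_3$ and $1$ therefore give, in turn, $b_h=0$; $b_3=0$ and $\mathbb Ae_3=0$; and $s=0$. What remains of $\zeta_h$ generates isometries of $Q$. Hence $\zeta=\Pi\zeta$.

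Korn's inequality and compactness, applied on pieces of unit length, now give
\begin{equation}\label{coer}
\|\zeta\|_{H^1}\le L\|\St(\nabla\zeta)\|_{L^2}\qquad\text{for tangent }\zeta\text{ with }\Pi\zeta=0,
\end{equation}
both on $\OO$ and on $Q\times\mathbb R$. The first part of \eqref{kz} follows from \eqref{coer} and the orthogonality noted above. The second follows by testing \eqref{split} by $z$.

In the rest of the proof, norms and integrals are over $Q\times\mathbb R$. Let $\vartheta=\phi^{1/2}$, so that $|\vartheta'|\le\lambda\vartheta$. Test \eqref{split} by $\vartheta\zeta$, with $\zeta$ as in \eqref{coer}:
\[
\Big|\int\St(\nabla(\vartheta z)):\nabla\zeta-\int\vartheta\tilde p\Div\zeta\Big|\le L\big(\lambda\|\vartheta z\|_{H^1}+\lambda\|\tilde p\|_\phi+\|f\|_\phi\big)\|\zeta\|_{H^1}.
\]
For small $\lambda$, the choice $\zeta=\vartheta z$ gives \eqref{w1}, and also
\[
\int\phi\,\tilde p\Div z\ge L^{-1}\|\vartheta z\|_{H^1}^2-L\lambda\|\tilde p\|_\phi^2-L\|f\|_\phi^2.
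\]
Next, $\vartheta\tilde p$ has zero mean on each cross-section. So the problem $\Delta\chi=\vartheta\tilde p$, $\partial_n\chi=0$, $\bar\chi=0$ has a solution with $\|\nabla\chi\|_{H^1}\le L\|\tilde p\|_\phi$, and $\Pi\nabla\chi=0$. The choice $\zeta=\nabla\chi$ gives
\[
\|\tilde p\|_\phi\le L(\|\vartheta z\|_{H^1}+\|f\|_\phi).
\]
Since $\int pD\phi=\nu^{-1}\|\bar p\|_\phi^2+\int\phi\,\tilde p\Div z$, we obtain \eqref{w2} for small $\lambda$.
\end{proof}

\subsection{Estimates of the velocity}

We now use the quantities
\[
d=\ep^{-1/2}+\|\St\|_2,\qquad N=\ep^2\|\sqrt\vr\,\dot v\|_2,\qquad Y=\ep^2\int_\OO\vr|v_h|^2.
\]
Until the end of the proof we work on an interval $[0,T]$, $T<T_{\max}$, on which
\begin{equation}\label{boot2}
\vr\le R,\qquad
\begin{cases}d\le\ep^{-7/4}&\text{in case (i)},\\ d\le\ep^{-1},\ \ Y\le\ep^{-1/2}&\text{in case (ii)}.\end{cases}
\end{equation}
Initially $d\lesssim\ep^{-3/2}$ in case (i). In case (ii), $\ep^2d^2+Y\lesssim\delta$ initially, by the Poincar\'e inequality for tangent fields on $Q$. So \eqref{boot2} holds strictly at $t=0$ if $R>M$ and $\delta$ is small.

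On $[0,T]$ we have $\|f\|_2\lesssim N$, $\|p\|_2+\|p\|_6\lesssim\ep^{-1/2}$ and $\ep d^2\ge1$. By \eqref{split}, \eqref{kz} and \eqref{L1},
\begin{equation}\label{slave}
\|z\|_{W^{1,q}}\lesssim\ep^{-1/2}+N\quad(2\le q\le6),\qquad\|\Sigma\|_2\lesssim d,\qquad\|\Sigma'\|_2+\|W''\|_2\lesssim N.
\end{equation}
Since $U$ is odd, $\|U\|_\infty\lesssim\ep^{-1/2}d$.

In case (ii) the angular momentum $\int_\OO\vr v\cdot Jx$ is conserved and is $O(\ep^{-3/2})$. Also $\int_\OO\vr|z|\lesssim\ep^{-1/2}d\le\ep^{-3/2}$. Moreover $\int_\OO\vr|Jx|^2\ge c/\ep$, because $\langle\vr\rangle\ge1/M$ and $\vr\le R$. So the mean of $W$ with weight $\vr|Jx|^2$ is $O(\ep^{-1/2})$, and
\begin{equation}\label{W}
\|W\|_\infty\lesssim\ep^{-1/2}(1+\|W'\|_2).
\end{equation}

\begin{Lemma}\label{LV}
Let $\delta$ be small. Then $d\lesssim\ep^{-3/2}$ in case (i), and $\ep d+\ep^{1/2}Y\lesssim\delta^{1/8}$ in case (ii). In both cases, for every interval $I\subset[0,T]$ of length at most $1$,
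\begin{equation}\label{win}
\int_I(d^2+N^2)\dt\lesssim\ep^{-1},\qquad\int_I\big(N+\ep^{1/2}\|W'\|_2^2\big)\dt\lesssim\delta^{1/8}.
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: the basic inequality.} We use \eqref{id} with $w=v$, $\pi=p$ and
\[
B=W^2J^2x+2WJz-\bb(z,z)=WJ(v+z)-\bb(z,z).
\]
The field $\dot v-B$ is tangent by \eqref{tan}, because $\bb$ ignores vertical components and $Jx$ is tangent in the round case.

Let $h=|U'|+|W'|+|z|+|\nabla z|$. Then $|\St|+|\Div v|\lesssim h$ and $\|h\|_2\lesssim d$. From
\[
\nabla v=WJ+W'Jx\otimes e_3+U'e_3\otimes e_3+\nabla z
\]
we compute
\[
\nabla B-\nabla v\nabla v=W(J\nabla z-\nabla z\,J)+WW'J^2x\otimes e_3+O(h^2).
\]
The terms quadratic in $W$ have cancelled. Moreover $J^2x\cdot\TT e_3=O(|\nabla z|)$, since $J^2x$ is horizontal and orthogonal to $Jx$. Finally,
\[
\ep^2\int_\OO f\cdot(\dot v-B)\ge\tfrac12N^2-\tfrac12\ep^4\int_\OO\vr|B|^2.
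\]
Altogether,
\begin{gather*}
\ep^2\ddt\int_\OO\mathcal E+\frac12N^2\lesssim\ep^2d^2+\ep^2\|h\|_3^3+\ep^4d^4+\mathcal R,\\
\mathcal R=\ep^2\|W\|_\infty\|z\|_{H^1}d+\ep^2\|W\|_\infty^2(Y+\ep^2d^2).
\end{gather*}

Apply the one-dimensional inequality $\|g\|_\infty^2\lesssim\ep\|g\|_2^2+\|g\|_2\|g'\|_2$ to $\Sigma$ and $W'$. Use also $\|z\|_{W^{1,3}}^3\lesssim\|z\|_{H^1}\|z\|_{W^{1,4}}^2$ and \eqref{slave}. This gives
\[
\ep^2\|h\|_3^3\lesssim\ep+\ep^2d^{5/2}N^{1/2}+\ep^{5/2}d^3+\ep d+\ep^2dN^2.
\]
We have $\ep^2d\le\ep^{1/4}$ and $\ep d^2\ge1$. The latter implies $\ep^{8/3}d^{10/3}\le\ep^3d^4$ and $\ep d\le\ep^{3/2}d^2$. Young's inequality now yields
\begin{equation}\label{s1}
\ep^2\ddt\int_\OO\mathcal E+\frac38N^2\lesssim\ep^3d^4+\ep^{5/4}d^2+\mathcal R.
\end{equation}

\emph{Step 2: the swirl.} In case (i), $\mathcal R=0$ and we put $y=0$. In case (ii) we put $y=\ep^{1/2}Y+\ep^{1/4}\le2$. By \eqref{slave}, \eqref{W} and $\ep d\le1$,
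\[
\mathcal R\lesssim(1+\|W'\|_2)(\ep d+\ep^{1/2}N)+\ep(1+\|W'\|_2^2)(1+Y).
\]
Since $\ep d\|W'\|_2\le\ep^{3/4}\|W'\|_2^2+\ep^{5/4}d^2$ and $\ep^{3/4}\le\ep^{1/2}y$, it follows that
\begin{equation}\label{s2}
C\mathcal R\le\tfrac18N^2+C'\big(\ep^{1/2}y\|W'\|_2^2+\ep^{5/4}d^2\big).
\end{equation}
On the other hand, $\frac12\ddt Y=\int f\cdot v_h=\int f\cdot WJx+\int f\cdot z_h$. So \eqref{split} and \eqref{kz} give
\begin{equation}\label{s3}
\ddt Y+c\|W'\|_2^2\lesssim N\|\St\|_2.
\end{equation}
Multiplying by $2\ep^{1/2}y$, we get $\ddt y^2+2c\,\ep^{1/2}y\|W'\|_2^2\lesssim\ep^{1/2}yN\|\St\|_2$.

\emph{Step 3: Gronwall's lemma.} For $C_1$ and $C_2$ large, let
\[
Z=\ep^2\int_\OO\mathcal E+C_1\ep+C_2y^2\simeq\ep^2d^2+y^2.
\]
Steps 1 and 2 give
\[
\ddt Z+\frac18N^2+\ep^{1/2}y\|W'\|_2^2\lesssim\ep^3d^4+\ep\|\St\|_2^2y^2+\ep^{5/4}d^2.
\]
Here $\ep^3d^4\lesssim\ep\|\St\|_2^2Z+\ep$. In case (ii), \eqref{W} gives $Y\lesssim1+\|W'\|_2^2$. Hence, in both cases,
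\[
Z\lesssim\ep^{1/2}y\|W'\|_2^2+\ep^{5/4}d^2.
\]
We arrive at
\[
\ddt Z+cZ+\frac18N^2\lesssim\ep\|\St\|_2^2\,Z+\ep^{1/4}(1+\ep\|\St\|_2^2).
\]
By \eqref{en}, $\int_0^T\ep\|\St\|_2^2\le L$. Therefore, for $0\le s\le t\le T$,
\begin{equation}\label{Z}
Z(t)+\int_t^{\min\{t+1,T\}}N^2\lesssim Z(s)+\ep^{1/4}.
\end{equation}

In case (ii), $Z(0)+\ep^{1/4}\lesssim\delta^{1/4}$. The assertions follow from \eqref{Z} and \eqref{en}, and from \eqref{s3} for the integral of $\|W'\|_2^2$.

In case (i), $Z(0)\lesssim\ep^{-1}$. This gives the bound on $d$ and the first part of \eqref{win}. By \eqref{en}, each interval $[t/2,t]$ contains a time $s$ with $Z(s)\lesssim\ep/t+\ep$. So the left-hand side of \eqref{Z} is $O(\ep/t+\ep^{1/4})$. Split $I$ at the times $\ep^{5/4}$ and $\ep^{1/2}$, and use the Cauchy--Schwarz inequality on each piece:
\[
\int_IN\lesssim(\ep^{5/4}\ep^{-1})^{1/2}+(\ep^{1/2}\ep^{-1/4})^{1/2}+\ep^{1/8}\lesssim\delta^{1/8}.\qedhere
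\]
\end{proof}

\subsection{The inertial terms and the axial stress}

By \eqref{slave} and \eqref{W},
\begin{gather*}
\|z\|_\infty\lesssim d+N,\qquad\|v\|_\infty\lesssim\ep^{-1/2}(d+N),\qquad\|v\|_{12}\lesssim\ep^{-7/12}(d+N),\\
\|\nabla v\|_6\lesssim d+N+\ep^{-2/3}(1+\|W'\|_2).
\end{gather*}
Put
\[
\mathsf e=N+\ep^2\|v\|_\infty\|z\|_\infty+\ep^2\|\nabla v\|_6\|v\|_{12}.
\]
For $|I|\le1$, the bounds \eqref{win} give
\begin{equation}\label{err}
\int_I\mathsf e\dt\lesssim\delta^{1/8}+\ep^{1/2}+\ep^{17/12}\Big(\ep^{-1}+\ep^{-7/6}\big(1+\ep^{-1/4}\delta^{1/16}\big)\Big)\lesssim\delta^{1/16}.
\end{equation}
We take $\delta$ so small that each term $C\int_I\mathsf e$ occurring below is at most $1$.

Let $\psi=\ep^2\NN(\vr v)$. By \eqref{en} and $d\lesssim\ep^{-3/2}$, we have $\|z\|_4\lesssim\ep^{-3/2}$ and
\[
\|\vr\Pi v\|_4^2\lesssim\|\vr\Pi v\|_2\|\Pi v\|_\infty\lesssim\ep^{-3/2}\ep^{-2}.
\]
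Together with Lemma \ref{LC}, this shows that
\begin{equation}\label{psi}
\|\psi\|_\infty\lesssim\ep^{1/4},\qquad\|\dot\psi-\NN f\|_\infty\lesssim\mathsf e.
\end{equation}

Next we show that, for $|I|\le1$,
\begin{equation}\label{ax}
\Big|\int_I\Sigma(t,\xi(t))\dt\Big|\le L_1\qquad\text{whenever}\qquad\Big|\frac{{\rm d}\xi}{{\rm d}t}-U(t,\xi)\Big|\le\|z\|_\infty.
\end{equation}
The function $\ep^2\overline{\vr v_3}$ is odd in $x_3$, so it has a periodic primitive $\Xi$ of mean zero. By \eqref{en}, $|\Xi|\le2\ep\langle\vr|v|\rangle\le L$. The equation $\bar f_3=\Sigma'$ integrates to
\[
\partial_t\Xi+\ep^2\overline{\vr v_3^2}=\Sigma+b(t),\qquad b=\ep^2\langle\vr v_3^2\rangle+\langle p\rangle\in[0,L].
\]
Consequently,
\[
\ddt\Xi(t,\xi(t))=\Sigma+b+\ep^2\,\overline{\vr v_3\Big(\frac{{\rm d}\xi}{{\rm d}t}-v_3\Big)}.
\]
The last term is $O(\mathsf e)$, and \eqref{ax} follows.

\subsection{A local estimate of the pressure}

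The energy bound \eqref{en} allows the integral of $p$ over a piece of unit length to be of order $1/\ep$. The following lemma excludes such a concentration, with a constant that is independent of $R$.

\begin{Lemma}\label{LP}
For all $t\in[0,T]$ and $a\in\mathbb R$, we have $\int_{Q\times(a,a+1)}p\le L_2$.
\end{Lemma}

\begin{proof}
Fix $t_2\in[0,T]$ and $a$, and let $t_1=\max\{0,t_2-1\}$. On $[t_1,t_2]$ define $\xi$ by ${\rm d}\xi/{\rm d}t=U(t,\xi)$, $\xi(t_2)=a$. Put
\[
s(t)=\Sigma(t,\xi(t)),\qquad\Theta(t)=\frac1\nu\int_{t_1}^ts,\qquad\lambda(t)=\lambda_1e^{-\Theta(t)-L_1/\nu},\qquad\phi=e^{-\lambda(t)|x_3-\xi(t)|},
\]
where $\lambda_1\le\lambda_0$ is chosen below. By \eqref{ax}, $|\Theta|\le L_1/\nu$ and $\lambda_1e^{-2L_1/\nu}\le\lambda\le\lambda_1$. In particular $\|1\|_\phi\le L$ and $\|f\|_\phi\le L\|f\|_2$.

By \eqref{slave}, $|\Sigma(t,x_3)-s(t)|\le CN|x_3-\xi|^{1/2}$. Since $\bar p\ge0$, we have $\nu U'\ge\Sigma$. Therefore
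\begin{align*}
\partial_t\phi+U\partial_3\phi&=\lambda\phi\Big[\frac s\nu|x_3-\xi|-\operatorname{sgn}(x_3-\xi)\big(U(x_3)-U(\xi)\big)\Big]\\
&\le CN|x_3-\xi|^{3/2}\phi.
\end{align*}

The function $G=p_\infty\vr^\gamma$ satisfies
\[
\partial_tG+\Div(Gv)=-(\gamma-1)G\big(\nu^{-1}\Sigma+D\big).
\]
For $m(t)=\int_{Q\times\mathbb R}G\phi$ we obtain
\begin{equation}\label{loc}
\ddt m+\frac{\gamma-1}\nu sm\le-(\gamma-1)\int GD\phi+\lambda_1\int G|z|\phi+CN.
\end{equation}

We claim that the right-hand side is at most $-L^{-1}\|p\|_\phi^2+L+CN$.

Suppose first that $\|f\|_2\le1$. For every $\kappa>0$ we have $|G-p|\le\kappa p+L(\kappa)$. So, by \eqref{w1} and \eqref{w2}, the two integrals in \eqref{loc} together are at most
\begin{multline*}
-(\gamma-1)\big(L_0^{-1}\|p\|_\phi^2-L_0\|f\|_\phi^2\big)\\
+L_0\big[(\gamma-1)\kappa+\lambda_1(1+\kappa)\big]\|p\|_\phi\big(\|p\|_\phi+\|f\|_\phi\big)+L\big(\|p\|_\phi+\|f\|_\phi\big).
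\end{multline*}
Fix $\kappa$ and $\lambda_1$ small in terms of $L_0$ and $\gamma$ only. The claim then follows from Young's inequality.

Suppose now that $\|f\|_2>1$. Then $N\ge c$, while $\|p\|_\phi+\|G\|_\phi\le C$. By \eqref{w1}, both integrals and $\|p\|_\phi^2$ are $O(N)$, and the claim holds again.

Since $m^2\le L(1+\|p\|_\phi^2)$, the function $\tilde m=me^{(\gamma-1)\Theta}$ satisfies
\[
\ddt\tilde m+L^{-1}\tilde m^2\le L+CN.
\]
Hence $m_1=\tilde m-\int_{t_1}^t(L+CN)$ obeys $\ddt m_1\le-L^{-1}(m_1)_+^2$, and
\[
m_1(t_2)\le\min\{\tilde m(t_1),\,L/(t_2-t_1)\}.
\]
Either $t_2-t_1=1$, or $t_1=0$ and then $\tilde m(t_1)\le L$ because $\vr_0\le M$. In view of \eqref{err}, $m(t_2)\le L$ in both cases. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{TA}}

Let $F=\nu\Div z-\tilde p$, so that $\nu\Div v=p+\Sigma+F$. We apply Lemma \ref{LF} to the second equation in \eqref{split}. The local $H^1$ norm of $z$ is estimated by \eqref{w1} with $\lambda=\lambda_0$.

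The term $\NN\Pi f$ is harmless. Indeed, $\NN$ annihilates the swirl part of $\Pi f$, so $\NN\Pi f$ depends on $x_3$ only. Hence $\|\NN\Pi f\|_\infty\le L\|\NN\Pi f\|_{H^1}\lesssim N$. Using Lemma \ref{LP} and $p\le p(R)$, we obtain
\[
\|F-\NN f\|_\infty\le L\sup_a\|p\|_{L^6(Q\times(a,a+1))}+CN\le L\,p(R)^{5/6}+CN.
\]

Along a particle path we have $\ddt\nu\log\vr=-p-\Sigma-F$, and the third coordinate of the path is admissible in \eqref{ax}. By \eqref{err}, \eqref{psi} and \eqref{ax}, for $0\le t_2-t_1\le1$,
\begin{equation}\label{fin}
\nu\log\frac{\vr(t_2)}{\vr(t_1)}\le L_3+\int_{t_1}^{t_2}\big(L_3\,p(R)^{5/6}-p(\vr)\big)\dt.
\end{equation}

Let $\Lambda=4e^{L_3/\nu}$. Since $p(\vr)\sim p_\infty\vr^\gamma$, we can fix $R$ so large that
\[
R>\Lambda M,\qquad p(R/\Lambda)>L_3\,p(R)^{5/6}+L_3+\nu\log2.
\]
We then fix $\delta$ as required in the preceding subsections.

Suppose that $\vr(t_2)\ge R/2$ on some path, with $t_2\le T$. Let $[t_1,t_2]$ be the longest subinterval of $[\max\{0,t_2-1\},t_2]$ ending at $t_2$ on which $\vr\ge R/\Lambda$. Since $\vr_0<R/\Lambda$, there are two possibilities.
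\begin{itemize}
\item If $\vr(t_1)=R/\Lambda$, then \eqref{fin} gives $\nu\log(\Lambda/2)\le L_3$, contrary to the choice of $\Lambda$.
\item If $t_2-t_1=1$, then \eqref{fin} and $\vr(t_1)\le R$ give $-\nu\log2\le L_3+L_3\,p(R)^{5/6}-p(R/\Lambda)$, contrary to the choice of $R$.
\end{itemize}
Thus $\vr<R/2$ on $[0,T]$.

For small $\delta$, Lemma \ref{LV} strictly improves the other inequalities in \eqref{boot2}. By continuity, \eqref{boot2} holds on all of $[0,T_{\max})$. For fixed $\ep$, the norm $\|v\|_{H^1}$ is then bounded by \eqref{kz}, \eqref{W} and the bound on $U$. By \eqref{win}, $N$ is square integrable on bounded intervals. Lemma \ref{LB} gives $T_{\max}=\infty$. \qed

\end{document}
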